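# Sharp comparison results for the $p$-Laplacian with Robin boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Talenti's pointwise inequality $u^\sharp\le v$ for the Robin $p$-torsion function, for every $p>1$, in every dimension and on every bounded Lipschitz set. It was previously known for $p\le n/(n-1)$. As a consequence, the $L^1$ comparison for the Robin Laplacian holds for every non-negative source in every dimension. This settles two open problems of Alvino, Nitsch and Trombetti and one of Amato, Gentile and Masiello. For general sources we also find the optimal first index in the Lorentz comparison, provided the second index is large enough.

*Mathematics Subject Classification:* 35J92, 35B51. *Key words:* $p$-Laplacian, Robin boundary conditions, symmetrization.

## 1. Introduction

Fix $1<p<\infty$, $\beta>0$ and a bounded open Lipschitz set $\Omega\subset\mathbb R^n$, $n\ge2$. Given a non-negative $f\in L^{p'}(\Omega)$, $f\not\equiv0$, let $u$ solve

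$$
\begin{cases}-\Delta_pu=f&\text{in }\Omega,\\ |\nabla u|^{p-2}\dfrac{\partial u}{\partial\nu}+\beta|u|^{p-2}u=0&\text{on }\partial\Omega.\end{cases}\tag{1.1}
$$

This means that $u\in W^{1,p}(\Omega)$ and

$$
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx+\beta\int_{\partial\Omega}|u|^{p-2}u\varphi\,d\mathcal H^{n-1}=\int_\Omega f\varphi\,dx\qquad\forall\varphi\in W^{1,p}(\Omega).\tag{1.2}
$$

Let $\Omega^\sharp$ be the centered ball of measure $|\Omega|$ and $f^\sharp$ the Schwarz rearrangement of $f$. We compare $u$ with the solution of

$$
\begin{cases}-\Delta_pv=f^\sharp&\text{in }\Omega^\sharp,\\ |\nabla v|^{p-2}\dfrac{\partial v}{\partial\nu}+\beta|v|^{p-2}v=0&\text{on }\partial\Omega^\sharp.\end{cases}\tag{1.3}
$$

Under Dirichlet conditions, Talenti [T1, T2] proved that $u^\sharp\le v$. The Robin problem was studied by Alvino, Nitsch and Trombetti [ANT] for $p=2$. They obtained comparisons in Lorentz norms, and the pointwise inequality for $f\equiv1$ and $n=2$. They left two questions open for $n\ge3$: whether $u^\sharp\le v$ when $f\equiv1$, and whether $\|u\|_{L^1}\le\|v\|_{L^1}$ for general $f$.

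Amato, Gentile and Masiello [AGM] treated every $p>1$. Their Theorem 1.1 states that

$$
\|u\|_{L^{k,1}}\le\|v\|_{L^{k,1}}\ \text{ for }k\le\frac{n(p-1)}{(n-1)p},\qquad
\|u\|_{L^{pk,p}}\le\|v\|_{L^{pk,p}}\ \text{ for }k\le\frac{n(p-1)}{(n-2)p+n}.\tag{1.4}
$$

(For $p>n$, the second inequality also needs the first restriction on $k$; see Example 5.1.) Their Theorem 1.2 gives $u^\sharp\le v$ when $f\equiv1$ and $p\le n/(n-1)$, and they ask whether this holds for larger $p$.

Related work concerns mixed boundary conditions [ACNT], equality cases [MP] and stability [ABCMP]. For $p=2$ and $f\equiv1$, Sannipoli [Sn] showed that balls are critical for the $L^q$ and $L^\infty$ norms of $u$. To our knowledge, the three questions above have remained open.

Set
$$r_*=\frac{n(p-1)}{n-1}.$$

**Theorem 1.1.** *Let $p\le q<\infty$, and assume that $p\ge n$ or $q\ge\frac32p-2$. Then*

$$
\int_{s_0}^{|\Omega|}u^*(s)^q\,s^{\frac q{r_*}-1}ds\le\int_{s_0}^{|\Omega|}v^*(s)^q\,s^{\frac q{r_*}-1}ds\qquad\forall\,s_0\in[0,|\Omega|),\tag{1.5}
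$$

*and consequently*

$$
\|u\|_{L^{r,q}(\Omega)}\le\|v\|_{L^{r,q}(\Omega^\sharp)}\qquad\forall\,0<r\le r_*.\tag{1.6}
$$

*For each $r>r_*$, inequality (1.6) fails for some $\Omega$, $f$ and $\beta$.*

In particular, if $p\le4$ or $p\ge n$, the exact range for the second inequality in (1.4) is $k\le\frac{n(p-1)}{(n-1)p}$. For the Laplacian, this replaces the bound $\frac n{3n-4}$ of [ANT] by the optimal bound $\frac n{2n-2}$. The extra assumption in Theorem 1.1 cannot simply be dropped: Example 5.2 shows that (1.6) fails for $(r,q)=(r_*,p)$ and some large $p<n$.

Our main result removes every restriction in the case of a constant source.

**Theorem 1.2.** *Let $f\equiv1$. For every $p>1$, $n\ge2$ and $\beta>0$,*
$$u^\sharp(x)\le v(x)\qquad\forall x\in\Omega^\sharp.$$

Thus the ball maximizes every rearrangement invariant norm of the Robin $p$-torsion function, including its maximum.

**Corollary 1.3.** *Let $f$ be any non-negative source as above.*

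1. *If $p=2$, then $\|u\|_{L^1(\Omega)}\le\|v\|_{L^1(\Omega^\sharp)}$ in every dimension.*
2. *If $p\ge n$, then $\|u\|_{L^q(\Omega)}\le\|v\|_{L^q(\Omega^\sharp)}$ for all $0<q\le r_*$, and this range is optimal.*

The proof of Theorem 1.1 refines the level set method of [T1, ANT, AGM] by keeping track of the boundary flux at each level.

The proof of Theorem 1.2 is of a different kind. For one particular value of its parameter, a sup-convolution turns $u$ into a subsolution of a *Dirichlet* problem on a larger set. We bound the measure of that set by an Alexandrov–Bakelman–Pucci argument, apply Talenti's theorem there, and return to $u$ by the Brunn–Minkowski inequality. The individual tools are known. The measure estimate is in the spirit of Cabré [C] and Savin [Sv]. For sup-convolutions and doubling of variables see [CIL], and for their use with rearrangements see [Sl]. The translation device for critical points comes from [CGG].

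Section 2 contains notation and three lemmas. The theorems are proved in Section 3 and the corollary in Section 4. Section 5 gives the examples and the questions that remain open.

## 2. Notions and preliminaries

Problem (1.1) has a unique solution for every $f\in L^{p'}(\Omega)$, of any sign. It is the minimizer of the coercive, strictly convex functional
$$\mathfrak F(\varphi)=\frac1p\int_\Omega|\nabla\varphi|^p+\frac\beta p\int_{\partial\Omega}|\varphi|^p-\int_\Omega f\varphi ,$$
and it is non-negative if $f$ is. We omit $dx$ and $d\mathcal H^{n-1}$ when they are clear.

We write $U_t=\{u>t\}$ and $\mu(t)=|U_t|$. The decreasing rearrangement of $u$ is $u^*(s)=\inf\{t\ge0:\mu(t)\le s\}$, and its Schwarz rearrangement is $u^\sharp(x)=u^*(\omega_n|x|^n)$. For $0<r,q<\infty$,
$$\|u\|_{L^{r,q}}^q=r\int_0^\infty t^{q-1}\mu(t)^{q/r}dt=\int_0^{|\Omega|}u^*(s)^qs^{\frac qr-1}ds .$$

Besides the isoperimetric, Brunn–Minkowski and Hardy–Littlewood inequalities, we use the following results.

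- **(A)** If $f$ is bounded, the solution of (1.1) is continuous on $\overline\Omega$ [N].
- **(B)** A weak solution of $-\Delta_pz=f$, with $f$ smooth, is $C^1$ in the interior [To]. By Schauder theory it is smooth where $\nabla z\ne0$.
- **(C)** A continuous weak supersolution of $-\Delta_pz=0$ is constant near any interior local minimum point [V].
- **(D)** If $D$ is bounded and open, and $z\in W_0^{1,p}(D)$ solves $-\Delta_pz=\kappa$ for a constant $\kappa>0$, then $z^\sharp$ is bounded above by the solution of the same problem in $D^\sharp$ [T2].

Throughout the paper,
$$\alpha=\frac1{p-1},\qquad V=|\Omega|,\qquad I(s)=n\omega_n^{1/n}s^{1-\frac1n},\qquad F(s)=\int_0^sf^*,\qquad M=F(V),$$
and
$$b(s)=\Big(\frac M{\beta I(s)}\Big)^\alpha .$$
Thus $b(s)$ is a constant multiple of $s^{-1/r_*}$. Integrating the radial equation (1.3) gives

$$
v^*(s)=b(V)+\int_s^VF^\alpha I^{-p'}.\tag{2.1}
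$$

For $0<s\le\sigma\le V$ we set

$$
\Gamma(\sigma)=b(\sigma)-v^*(\sigma),\qquad v_\sigma(s)=v^*(s)+\Gamma(\sigma)=b(\sigma)+\int_s^\sigma F^\alpha I^{-p'}.\tag{2.2}
$$

Note that $\Gamma(V)=0$ and $v_V=v^*$.

### 2.1. Useful lemmas

The lemmas of this subsection are not needed for Theorem 1.2.

Taking $\varphi=1$ in (1.2) gives $\beta\int_{\partial\Omega}u^{p-1}=M$. For $0<t<\operatorname{ess\,sup}u$, define
$$j(t)=\Big(\frac\beta M\int_{\partial\Omega}\min\{u,t\}^{p-1}\Big)^\alpha,\qquad W(t)=\frac t{j(t)},\qquad\zeta(t)=v^*(\mu(t)).$$
All three functions are positive and non-decreasing. The functions $j$ and $W$ are locally Lipschitz, $j\le1$, and $j(0^+)=0$.

**Lemma 2.1.** *For almost every $t\in(0,\operatorname{ess\,sup}u)$,*

$$
W'-\zeta'\le p'\,\frac{j'}j\,W^{2-p}\big(b(\mu)^{p-1}-W^{p-1}\big).\tag{2.3}
$$

*Moreover, $W(0^+)\le b(\mu(0))$.*

*Proof.* In this proof $F$, $I$ and $b$ are evaluated at $\mu(t)$. Let $P_i(t)$ be the perimeter of $U_t$ in $\Omega$, and let $P_e(t)=\mathcal H^{n-1}(\partial\Omega\cap\{u>t\})$. For almost every $t$, their sum is the perimeter of $U_t$ in $\mathbb R^n$. Hence $P_i\ge I-P_e$.

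Differentiating $j^{p-1}$ and $t=jW$ gives

$$
P_e=\frac M\beta W^{2-p}j',\qquad 1=jW'+Wj'.\tag{2.4}
$$

Therefore
$$E(t):=\beta\int_{\partial\Omega\cap\{u>t\}}u^{p-1}=M(1-j^{p-1})+\beta t^{p-1}P_e=M(1-j^pW').$$

Test (1.2) with $\min\{(u-t)_+,h\}/h$ and let $h\to0$. Since $F\le M$ and $E\ge0$,
$$-\frac d{dt}\int_{U_t}|\nabla u|^p=\int_{U_t}f-E\le F\Big(1-\frac EM\Big)=Fj^pW'.$$

For a constant $\xi>0$, Young's inequality gives $p\xi^{p-1}|\nabla u|\le|\nabla u|^p+(p-1)\xi^p$. Integrate this over $U_t\setminus U_{t+h}$, divide by $h$ and use the coarea formula. We obtain
$$p\xi^{p-1}(I-P_e)\le Fj^pW'+(p-1)\xi^p(-\mu').$$
Choose $\xi=j(F/I)^\alpha$. By (2.1), $\zeta'=F^\alpha I^{-p'}(-\mu')$, so
$$p\Big(1-\frac{P_e}I\Big)\le jW'+(p-1)j\zeta'.$$
Substituting (2.4) yields (2.3).

Suppose that $W(0^+)>b(\mu(0))$. Then (2.3) gives $0\le W'\le\zeta'-c\,j'/j$ near $0$, for some $c>0$. This is impossible, because $\zeta'$ is integrable near $0$ and $j'/j$ is not. ∎

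In the next two lemmas, $p$ and $q$ satisfy the assumptions of Theorem 1.1, and $\gamma=\frac{p-1}{n-1}$.

**Lemma 2.2.** *Let $g$ be positive and continuous on $[0,\infty)$, with $e^{\gamma h}g(h)$ non-increasing. Let $Y'=g-Y$ and $Y(0)=1$. If $Y<1$ on $(0,\eta]$ and $y=Y(\eta)$, then*

$$
p'y^{2-p}(1-y^{p-1})\int_0^\infty Y(\eta+h)^{q-1}e^{-h}dh\le\int_0^\eta Y^q .\tag{2.5}
$$

*Proof.* The function $g$ is strictly decreasing, and $g(0)\le1$ because $Y'(0)\le0$. Hence $Y(h)\ge e^{-h}+(1-e^{-h})g(h)>g(h)$ for $h>0$. In particular, $Y$ is decreasing.

*Case $p\ge n$.* Here $e^hg$ is non-increasing and $e^hY$ is increasing. So $-Y'/Y=1-g/Y$ is non-decreasing. Let $\rho\in(0,1)$ be its value at $\eta$. Then $Y(\eta+h)\le ye^{-\rho h}$, and $-Y'\le\rho Y$ on $[0,\eta]$. It follows that
$$\int_0^\infty Y(\eta+h)^{q-1}e^{-h}dh\le\frac{y^{q-1}}{1+(q-1)\rho}\le\frac{y^{q-1}}{q\rho},\qquad\int_0^\eta Y^q\ge\frac{1-y^q}{q\rho}.$$
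By Young's inequality, $p'y^{q-p}(y-y^p)\le p'(y-y^p)\le1-y^p\le1-y^q$. This proves (2.5).

*Case $q\ge\frac32p-2$.* Let $K=g(\eta)<y$. Then $Y(\eta+h)\le K+(y-K)e^{-h}$, and $-Y'\le Y-K$ on $[0,\eta]$. Thus
$$\int_0^\infty Y(\eta+h)^{q-1}e^{-h}dh\le\frac{y^q-K^q}{q(y-K)},\qquad\int_0^\eta Y^q\ge\int_y^1\frac{x^q}{x-K}\,dx .$$
Put $m=q-p+1\ge1$, $\kappa=K/y$ and $\xi=x/y$. Since $p'(1-y^{p-1})=p\int_y^1x^{p-2}dx$, it suffices to prove that

$$
\frac pq\,\frac{1-\kappa^q}{1-\kappa}\le\frac{\xi^{m+1}}{\xi-\kappa}\qquad\text{for }0<\kappa<1\le\xi.\tag{2.6}
$$

Let $\kappa_0=m/(m+1)$. As a function of $\xi>\kappa$, the right-hand side decreases until $\xi=\kappa/\kappa_0$ and then increases. Its minimum is $L\kappa^m$, where $L=(m+1)(1+1/m)^m$.

If $\kappa\le\kappa_0$, the right-hand side of (2.6) is at least $1/(1-\kappa)$, and (2.6) follows from $p\le q$.

For $\kappa\in[\kappa_0,1]$, consider
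$$\Phi(\kappa)=\frac pq\,\kappa^{-m}\,\frac{1-\kappa^q}{1-\kappa}=p\int_0^1\kappa^{-m}\big(x+(1-x)\kappa\big)^{q-1}dx .$$
The integrand is log-convex in $\log\kappa$, so $\Phi$ attains its maximum at an endpoint. We have $\Phi(\kappa_0)\le(m+1)\kappa_0^{-m}=L$ and $\Phi(1)=p\le2(m+1)\le L$. Hence $\Phi\le L$, which gives (2.6). ∎

Let $d\mathfrak m=b(s)^{-q}\,ds/s$. This is a constant multiple of $s^{q/r_*-1}ds$.

**Lemma 2.3.** *Let $0<\sigma\le V$.*

*(i) If $0\le s_0\le\sigma$, then*
$$\int_{s_0}^\sigma v_\sigma^q\,d\mathfrak m\le\int_{s_0}^V(v^*)^q\,d\mathfrak m<\infty.$$

*(ii) If $0<s<\sigma$ and $v_\sigma<b$ on $[s,\sigma)$, then*
$$p'v_\sigma(s)^{2-p}\big(b(s)^{p-1}-v_\sigma(s)^{p-1}\big)\int_0^sv_\sigma^{q-1}d\mathfrak m\le\int_s^\sigma v_\sigma^q\,d\mathfrak m .$$

*Proof.* Write $s=\sigma e^{-r_*\eta}$, so that $b(s)=b(\sigma)e^\eta$. Set $Y_\sigma(\eta)=v_\sigma(s)/b(s)$. By (2.2),

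$$
Y_\sigma'=g_\sigma-Y_\sigma,\qquad Y_\sigma(0)=1,\qquad g_\sigma(\eta)=r_*\Big(\frac{\beta F(s)}M\Big)^\alpha\frac s{I(s)}.\tag{2.7}
$$

Since $s/I(s)$ is proportional to $s^{1/n}$ and $r_*/n=\gamma$, the function $e^{\gamma\eta}g_\sigma$ is non-increasing. In particular $Y_\sigma$ decays exponentially. Also $g_\sigma\le g_V$, and hence $Y_\sigma\le Y_V$. Finally,
$$\int_s^\sigma v_\sigma^q\,d\mathfrak m=r_*\int_0^\eta Y_\sigma^q,\qquad\int_0^sv_\sigma^{q-1}d\mathfrak m=\frac{r_*}{b(s)}\int_0^\infty Y_\sigma(\eta+h)^{q-1}e^{-h}dh .$$
The first identity and $Y_\sigma\le Y_V$ give (i). The two identities and Lemma 2.2 give (ii). ∎

## 3. Main results

### Proof of Theorem 1.1

For $0<t<\operatorname{ess\,sup}u$, put
$$\delta(t)=W(t)-\zeta(t),\qquad\bar\delta(t)=\sup_{0<t'\le t}\delta(t')_+ .$$
Since $W$ and $\zeta$ are non-decreasing, $0\le\bar\delta(t_2)-\bar\delta(t_1)\le W(t_2)-W(t_1)$ for $t_1<t_2$. So $\bar\delta$ is locally Lipschitz.

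At almost every point where $\bar\delta'>0$, we have $\bar\delta=\delta$ and $\bar\delta'=\delta'$. At such a point, (2.3) forces $W<b(\mu)$, that is,

$$
\bar\delta(t)<\Gamma(\mu(t)).\tag{3.1}
$$

We claim that $\bar\delta(t)\le G(t):=\max_{[\mu(t),V]}\Gamma$. By Lemma 2.1, $\bar\delta(0^+)\le\Gamma(\mu(0))_+\le G(t)$. By (3.1), $\bar\delta'=0$ almost everywhere on the part of $(0,t)$ where $\bar\delta>G(t)$. The claim follows.

Since $\Gamma(V)=0\le\bar\delta(t)\le G(t)$, there is a smallest $\sigma=\sigma(t)\in[\mu(t),V]$ with $\Gamma(\sigma)=\bar\delta(t)$. Thus $v^*+\bar\delta(t)=v_\sigma$ on $(0,\sigma]$.

If $t<u^*(s)$, then $s<\mu(t)$, and so
$$t=j(t)\big(\zeta(t)+\delta(t)\big)\le j(t)\big(v^*(s)+\bar\delta(t)\big).$$
Let $t\uparrow u^*(s)$ and recall that $j(0^+)=0$. We obtain
$$u^*(s)^q\le\int_0^{u^*(s)}\frac d{dt}\Big[j(t)^q\big(v^*(s)+\bar\delta(t)\big)^q\Big]dt .$$
Integrating in $s$ and using Tonelli's theorem,

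$$
\int_{s_0}^V(u^*)^qd\mathfrak m\le\int_{\{\mu>s_0\}}\Big[(j^q)'\int_{s_0}^{\mu}v_\sigma^q\,d\mathfrak m+qj^q\bar\delta'\int_{s_0}^\mu v_\sigma^{q-1}d\mathfrak m\Big]dt .\tag{3.2}
$$

At almost every $t$ with $\bar\delta'(t)>0$ we have $W=v_\sigma(\mu)$. Moreover $v_\sigma<b$ on $[\mu,\sigma)$, by (3.1) and the minimality of $\sigma$. Hence (2.3) and Lemma 2.3(ii) give
$$qj^q\bar\delta'\int_0^\mu v_\sigma^{q-1}d\mathfrak m\le(j^q)'\int_\mu^\sigma v_\sigma^q\,d\mathfrak m .$$
This inequality is trivial where $\bar\delta'=0$. By Lemma 2.3(i), the bracket in (3.2) is therefore at most
$$(j^q)'\int_{s_0}^\sigma v_\sigma^q\,d\mathfrak m\le(j^q)'\int_{s_0}^V(v^*)^qd\mathfrak m .$$
Since $0\le j\le1$, we have proved (1.5).

By the layer cake formula, (1.5) implies

$$
\int_0^V\big((u^*)^q-(v^*)^q\big)\,\omega(s)\,s^{\frac q{r_*}-1}ds\le0\tag{3.3}
$$

for every bounded, non-negative, non-decreasing function $\omega$. The choice $\omega(s)=s^{q/r-q/r_*}$ gives (1.6). Optimality is shown in Example 5.1. ∎

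### Proof of Theorem 1.2

Let $R$ be the radius of $\Omega^\sharp$, and set $A(\xi)=|\xi|^{p-2}\xi$. For $\tau>0$ define
$$C_\tau(\xi)=\frac{|\xi|^{p'}}{p'\tau^\alpha},\qquad\text{so that}\qquad A(\nabla C_\tau(\xi))=\frac\xi\tau .$$
For radial functions we also use the radius as the argument. The solution of (1.3) is
$$v=v(0)-C_n,\qquad v_m:=v(R)=\Big(\frac R{n\beta}\Big)^\alpha .$$

We fix
$$\tau=\frac1{(p-1)\beta^{p'}v_m^{p-1}},\qquad\lambda=1+\frac\tau n .$$
A direct computation gives

$$
C_n(\rho)+C_\tau(\tau\rho/n)=C_{n+\tau}(\lambda\rho),\qquad\lambda^{-\alpha}C_n=C_{n+\tau}.\tag{3.4}
$$

The function $t\mapsto t-C_\tau(\tau\beta t^{p-1})=t-\tau\beta^{p'}t^p/p'$ is concave on $[0,\infty)$. Our choice of $\tau$ places its maximum at $t=v_m$. Therefore

$$
t-C_\tau(\tau\beta t^{p-1})\le c\quad\forall t\ge0,\qquad\text{where}\quad c:=\frac{v_m}{p'}=v(0)-C_{n+\tau}(\lambda R).\tag{3.5}
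$$

The last equality follows from $\beta v_m^{p-1}=R/n$ and (3.4).

**Step 1: a reduction.** Choose $f_k\in C^\infty(\overline\Omega)$ such that $-2n/\tau\le f_k\le1$, $f_k=-2n/\tau$ near $\partial\Omega$, and $f_k\to1$ pointwise in $\Omega$. Let $u_k$ solve (1.1) with source $f_k$. By coercivity and uniqueness of the minimizer, $u_k\to u$ weakly in $W^{1,p}(\Omega)$ and strongly in $L^p(\Omega)$. It is enough to prove

$$
|\{u_k\ge v(\rho)\}|\le\omega_n\rho^n\qquad\forall\,0<\rho<R.\tag{3.6}
$$

Indeed, (3.6) gives $\mu(v(\rho))\le\omega_n\rho^n$ in the limit, and this means that $u^\sharp\le v$.

Fix $k$ and write $U=u_k$. By (A), $U$ is continuous on $\overline\Omega$. Define
$$w(y)=\max_{x\in\overline\Omega}\big[U(x)-C_\tau(x-y)\big]\quad(y\in\mathbb R^n),\qquad D=\{w>c\}.$$
The function $w$ is continuous and tends to $-\infty$ at infinity, so $D$ is bounded and open. A point $x$ attaining the maximum will be called a *contact point* for $y$.

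**Step 2: if $y\in D$, every contact point for $y$ lies in $\Omega$.** Suppose that $x_0\in\partial\Omega$ is a contact point. Then $U(x_0)>c>0$. Since $w(y)>c$, (3.5) implies

$$
\frac{|x_0-y|}\tau<\beta U(x_0)^{p-1}.\tag{3.7}
$$

Let $y'=(x_0+y)/2$ and
$$\varphi(x)=w(y)+C_{\tau/2}(x-y')+C_{\tau/2}(y'-y).$$
By strict convexity, $C_\tau(\xi_1+\xi_2)\le C_{\tau/2}(\xi_1)+C_{\tau/2}(\xi_2)$, with equality only if $\xi_1=\xi_2$. Hence $\varphi\ge U$ on $\overline\Omega$, with equality exactly at $x_0$. The field $A(\nabla\varphi)=2(x-y')/\tau$ has divergence $2n/\tau$ and equals $(x_0-y)/\tau$ at $x_0$.

Put $\psi=(U-\varphi+\varepsilon)_+$. The monotonicity of $A$, the weak formulation and the divergence theorem give
$$0\le\int_\Omega\big(A(\nabla U)-A(\nabla\varphi)\big)\cdot\nabla\psi=\int_\Omega\Big(f_k+\frac{2n}\tau\Big)\psi-\int_{\partial\Omega}\big(\beta|U|^{p-2}U+A(\nabla\varphi)\cdot\nu\big)\psi .$$
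As $\varepsilon\to0$, the support of $\psi$ shrinks to $x_0$. For small $\varepsilon$, the first integral on the right vanishes. The boundary integral is strictly positive, by (3.7) and because $\psi(x_0)>0$. This is a contradiction.

**Step 3: $|D|\le\lambda^n|\Omega|$.** Let $y\in D$ and let $x$ be a contact point. By Step 2 and (B), $\nabla U(x)=\nabla C_\tau(x-y)$. Equivalently,
$$y=T(x):=x-\tau A(\nabla U(x)).$$
Let $\Omega'=\{x\in\Omega:\nabla U(x)\ne0\}$. The map $T$ is smooth on $\Omega'$ and is the identity on $\Omega\setminus\Omega'$.

If $x\in\Omega'$, then $x\ne y$ and $H=D^2C_\tau(x-y)$ is positive definite. Differentiating $A(\nabla C_\tau(\xi))=\xi/\tau$ gives

$$
DA\big(\nabla C_\tau(x-y)\big)=\tau^{-1}H^{-1}.\tag{3.8}
$$

Hence $DT(x)=H^{-1}\big(H-D^2U(x)\big)$. Since $x$ is a maximum point, $H-D^2U(x)\ge0$. So the eigenvalues of $DT(x)$ are real and non-negative. Their sum is $n+\tau f_k(x)\le n\lambda$. By the arithmetic–geometric mean inequality, $0\le\det DT(x)\le\lambda^n$.

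We have shown that
$$D\subset T\big(\{x\in\Omega':|\det DT(x)|\le\lambda^n\}\big)\cup(\Omega\setminus\Omega').$$
The area formula gives $|D|\le\lambda^n|\Omega'|+|\Omega\setminus\Omega'|\le\lambda^n|\Omega|$.

**Step 4: comparison with a Dirichlet problem.** Let $\kappa>1/\lambda$, and let $z\in W^{1,p}_0(D)$ solve $-\Delta_pz=\kappa$ in $D$. Extend $z$ by zero. Since $z$ is non-negative and continuous in $D$, the extension is lower semicontinuous. We claim that

$$
w-c\le z\quad\text{in }\mathbb R^n.\tag{3.9}
$$

For $h\in\mathbb R^n$, set
$$\Theta(h)=\max_{y\in\mathbb R^n}\big[w(y+h)-c-z(y)\big].$$
The maximum exists by upper semicontinuity. Suppose that $\Theta(0)>0$. For small $|h|$ we then have $\Theta(h)>\Theta(0)/2$. If $y$ attains $\Theta(h)$, the point $y+h$ lies in the compact subset $\{w\ge c+\Theta(0)/2\}$ of $D$. Thus $y\in D$ as well, provided $|h|$ is small enough.

Let $x\in\Omega$ be a contact point for $y+h$. The pair $(x,y)$ is an interior maximum point of

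$$
(x,y)\longmapsto U(x)-z(y)-C_\tau(x-y-h).\tag{3.10}
$$

Suppose first that $x\ne y+h$. Then $\nabla U(x)=\nabla z(y)=\nabla C_\tau(x-y-h)\ne0$, so all the functions in (3.10) are smooth near this pair. Let $H=D^2C_\tau(x-y-h)$. The second order condition in the direction $(a,\lambda a)$ reads
$$D^2U(x)a\cdot a-\lambda^2D^2z(y)a\cdot a\le(\lambda-1)^2Ha\cdot a\qquad\forall a\in\mathbb R^n.$$
Take $a=H^{-1/2}e_i$, sum over $i$, and use (3.8). We get
$$-\tau f_k(x)+\lambda^2\tau\kappa\le n(\lambda-1)^2=\tau(\lambda-1).$$
Since $f_k\le1$, this gives $\lambda^2\kappa\le\lambda$, contrary to the choice of $\kappa$.

Hence $x=y+h$ for every small $h$. Using this pair as a competitor for another small vector $h'$, we find
$$\Theta(h')\ge\Theta(h)-C_\tau(h-h').$$
We may exchange $h$ and $h'$. Since $p'>1$, it follows that $\Theta$ has zero differential near the origin, so it is constant there.

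Let $y_0\in D$ attain $\Theta(0)$. For all small $h$,
$$w(y_0)-c-z(y_0)=\Theta(h)\ge w(y_0)-c-z(y_0-h).$$
So $z$ has a local minimum at $y_0$. By (C), $z$ is constant near $y_0$, which contradicts $-\Delta_pz=\kappa>0$. This proves (3.9).

**Step 5: conclusion.** By Step 3, the radius of $D^\sharp$ is at most $\lambda R$. So (D) gives
$$z^\sharp(y)\le\kappa^\alpha\big(C_n(\lambda R)-C_n(y)\big)\qquad\text{in }D^\sharp.$$
Combine this with (3.9), let $\kappa\downarrow1/\lambda$, and use (3.4) and (3.5). We obtain

$$
\big|\{w\ge v(0)-C_{n+\tau}(\lambda\rho)\}\big|\le\omega_n(\lambda\rho)^n\qquad\forall\,0<\rho<R.\tag{3.11}
$$

If $D$ is empty, (3.11) is trivial.

Let $K=\{x\in\overline\Omega:U(x)\ge v(\rho)\}$, which we may assume to be non-empty. If $x\in K$ and $|y-x|\le\tau\rho/n$, then by (3.4)
$$w(y)\ge v(\rho)-C_\tau(\tau\rho/n)=v(0)-C_{n+\tau}(\lambda\rho).$$
So the set in (3.11) contains $K+\overline B_{\tau\rho/n}$. The Brunn–Minkowski inequality gives
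$$\Big(\frac{|K|}{\omega_n}\Big)^{1/n}+\frac{\tau\rho}n\le\lambda\rho=\rho+\frac{\tau\rho}n .$$
This is (3.6), and the proof is complete. ∎

## 4. Comparison of Lebesgue norms

*Proof of Corollary 1.3.* (1) Let $p=2$. Denote by $u_1$ and $v_1$ the solutions of (1.1) and (1.3) with source $1$. We use the symmetry of the weak formulation, the Hardy–Littlewood inequality and Theorem 1.2:
$$\int_\Omega u=\int_\Omega fu_1\le\int_{\Omega^\sharp}f^\sharp u_1^\sharp\le\int_{\Omega^\sharp}f^\sharp v_1=\int_{\Omega^\sharp}v .$$

(2) If $p\ge n$, then $p\le r_*$. For $p\le q\le r_*$, take $r=q$ in (1.6). For $0<q<p$, concavity gives
$$(u^*)^q-(v^*)^q\le\frac qp\,(v^*)^{q-p}\big((u^*)^p-(v^*)^p\big).$$
Now apply (3.3) with exponent $p$ and with the bounded non-decreasing weight $\omega(s)=v^*(s)^{q-p}s^{1-p/r_*}$. Optimality is shown in Example 5.1. ∎

## 5. Conclusions

Theorem 1.2 settles the pointwise comparison for constant sources. For general sources, two examples show the limits of Theorem 1.1. The first uses the two-ball configuration of [ANT, AGM].

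**Example 5.1.** Let $\Omega$ be the union of two unit balls with disjoint closures, and let $f$ be the characteristic function of one of them. Then $u^*=v_{V/2}$ on $(0,V/2)$, and $u^*=0$ on $(V/2,V)$. By (2.1) and (2.2), as $\beta\to0$,
$$\beta^\alpha u^*\to\Big(\frac M{I(V/2)}\Big)^\alpha\chi_{(0,V/2)},\qquad\beta^\alpha v^*\to\Big(\frac M{I(V)}\Big)^\alpha$$
uniformly. Hence, for all $r$ and $q$,
$$\frac{\|u\|_{L^{r,q}}}{\|v\|_{L^{r,q}}}\longrightarrow2^{\frac1{r_*}-\frac1r}.$$
The limit exceeds $1$ whenever $r>r_*$. The same computation excludes the $L^\infty$ comparison.

One might expect (1.6) to hold with $q=p$ for all $p$ and $n$. It does not. The construction below uses a thick sieve, a classical device in homogenization [DV].

**Example 5.2.** *If $p$ is large enough, and $n$ is large enough in terms of $p$, there are $\beta$, $f$ and a connected Lipschitz set for which $\|u\|_{L^{r_*,p}}>\|v\|_{L^{r_*,p}}$.*

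*Proof.* **A ball with a membrane.** In the unit ball $B_1$, use the variable $\eta$ defined by $|x|=e^{-\gamma\eta}$. Let $\eta_1=\log10$. Let $S=\partial B_{R_1}$ be the sphere $\{\eta=\eta_1\}$, and put $s_1=|B_{R_1}|$. Take $f=\chi_{\{\eta>\eta_1+1\}}$, and choose $\beta$ so that $r_*\beta^\alpha/n=1/2$.

Let $v$ be the solution in $B_1$, and let $Y=Y_V$ be as in (2.7). On $[0,\eta_1+1]$ we have $g_V=\frac12e^{-\gamma\eta}$. So $Y\to\frac12(1+e^{-\eta})$ uniformly there as $n\to\infty$. In particular $y_1:=Y(\eta_1)\to\frac{11}{20}$, and we may assume that $y_1<\frac35$.

Define $\theta\in(0,1)$ by $\theta^{p-1}(1+y_1^{p-1})=1-(3/5)^{p-1}$, and set
$$\bar u=\begin{cases}v+\big(\tfrac35-y_1\big)b(s_1)&\text{in }B_{R_1},\\ \theta v&\text{in }B_1\setminus\overline B_{R_1}.\end{cases}$$
The inner and outer traces on $S$ are $\bar u^-=\frac35b(s_1)$ and $\bar u^+=\theta y_1b(s_1)<\bar u^-$. Define $\Lambda>0$ by
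$$\Lambda I(s_1)(\bar u^--\bar u^+)^{p-1}=M\big(1-(3/5)^{p-1}\big).$$
The definitions of $\Lambda$ and $\theta$ are the flux balances on the two sides of $S$ for the functional
$$\mathfrak F_0(\varphi)=\frac1p\int_{B_1\setminus S}|\nabla\varphi|^p+\frac\beta p\int_{\partial B_1}|\varphi|^p+\frac\beta p\int_S\big(|\varphi^+|^p+|\varphi^-|^p\big)+\frac\Lambda p\int_S|\varphi^+-\varphi^-|^p-\int_{B_1}f\varphi .$$
Thus $\bar u$ is the unique minimizer of $\mathfrak F_0$.

The function $\bar u$ is radially decreasing. Up to a positive factor, $\|\bar u\|^p_{L^{r_*,p}}-\|v\|^p_{L^{r_*,p}}$ is at least
$$\int_0^1\Big[\big(Y(\eta_1+h)+(\tfrac35-y_1)e^{-h}\big)^p-Y(\eta_1+h)^p\Big]dh-(1-\theta^p)\int_0^{\eta_1}Y^p .$$
Let first $n\to\infty$ and then $p\to\infty$. The first integral becomes
$$\int_0^1\Big[\big(\tfrac12+\tfrac1{10}e^{-h}\big)^p-\big(\tfrac12+\tfrac1{20}e^{-h}\big)^p\Big]dh\sim\frac6p\Big(\frac35\Big)^p.$$
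Also $1-\theta^p\sim(3/5)^{p-1}$ and $\int_0^{\eta_1}Y^p\sim2/p$, so the subtracted term is asymptotic to $\frac{10}{3p}(\frac35)^p$. Since $6>\frac{10}3$, we may fix $p<n$ such that

$$
\|\bar u\|_{L^{r_*,p}}>\|v\|_{L^{r_*,p}}.\tag{5.1}
$$

**Approximation by Lipschitz sets.** For small $\varepsilon>0$, put
$$a=\Lambda\varepsilon^{p-1},\qquad\rho=\varepsilon^{(p+1)/2},\qquad\ell=\rho\,a^{-1/(n-1)},$$
so that $\rho\ll\ell\to0$. Let $S_i$ be the Voronoi cells of a maximal $\ell$-separated set $\{x_i\}\subset S$. Let $H_i\subset S_i$ be the open cap centered at $x_i$ with area $a\,\mathcal H^{n-1}(S_i)$. Its radius is comparable to $\rho$.

Remove from $B_1$ the shell $\{R_1\le|x|\le R_1+\varepsilon\}$, except for the radial channels over the caps $H_i$. The resulting set $\Omega_\varepsilon$ is connected and Lipschitz. Let $u_\varepsilon$ be the solution in $\Omega_\varepsilon$ and $\mathfrak F_\varepsilon$ the corresponding functional.

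Consider the competitor that equals $\bar u$ outside the shell and is affine in $|x|$ in the channels. The lateral area of the channels is $O(a\varepsilon/\rho)\to0$, and $a\varepsilon^{1-p}=\Lambda$. Hence
$$\limsup\mathfrak F_\varepsilon(u_\varepsilon)\le\mathfrak F_0(\bar u).$$

Let $u_\varepsilon^-$ and $u^+_\varepsilon$ be the restrictions of $u_\varepsilon$ to the inner ball and to the outer annulus. We pull $u_\varepsilon^+$ back to $B_1\setminus\overline B_{R_1}$ by an affine change of the radius. Both are bounded in $W^{1,p}$. Along a subsequence they converge weakly to the two parts of a function $u_0$, and their traces converge strongly in $L^p$.

Write $\langle\cdot\rangle_E$ for the average over $E$. By Jensen's inequality, the integral of $|\nabla u_\varepsilon|^p$ over the channels is at least
$$\varepsilon^{1-p}\sum_i\int_{H_i}|u_\varepsilon^+-u_\varepsilon^-|^p\ge\Lambda\sum_i\mathcal H^{n-1}(S_i)\,\big|\langle u_\varepsilon^+-u_\varepsilon^-\rangle_{H_i}\big|^p .$$
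Apply the trace Poincaré inequality on the dyadic scales between $\rho$ and $\ell$. Since $p<n$, for $\varphi=u_\varepsilon^\pm$ this gives
$$\big|\langle\varphi\rangle_{H_i}-\langle\varphi\rangle_{S_i}\big|^p\le C\rho^{p-n}\int_{B_{2\ell}(x_i)}|\nabla\varphi|^p,$$
where the integral is restricted to the domain of $\varphi$. These balls have bounded overlap, and $\ell^{n-1}\rho^{p-n}=\Lambda^{-1}(\rho/\varepsilon)^{p-1}\to0$. We may therefore replace the averages over $H_i$ by averages over $S_i$. So the lower limit of the channel integral is at least $\Lambda\int_S|u_0^+-u_0^-|^p$.

The total area of the caps tends to zero, so the remaining terms are lower semicontinuous. It follows that $\mathfrak F_0(u_0)\le\liminf\mathfrak F_\varepsilon(u_\varepsilon)\le\mathfrak F_0(\bar u)$, and hence $u_0=\bar u$.

Thus $u_\varepsilon\to\bar u$ in measure. By Fatou's lemma, $\liminf\|u_\varepsilon\|_{L^{r_*,p}}\ge\|\bar u\|_{L^{r_*,p}}$. The symmetrized solution for $\Omega_\varepsilon$ has decreasing rearrangement $v_\sigma$ with $\sigma=|\Omega_\varepsilon|$. Its norm is at most $\|v\|_{L^{r_*,p}}$ by Lemma 2.3(i), whose proof does not use the restriction on $q$. The conclusion follows from (5.1). ∎

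Our results do not determine the optimal Lorentz range for general sources in two regimes: when $q<p$, and when $4<p<n$ and $p\le q<\frac32p-2$. In particular, we improve the first inequality in (1.4) only by adding the case $p=2$, $k=1$.

**Open Problem.** Find the optimal range of $r$ in these two regimes. For $p=2$ and $n\ge3$, does $\|u\|_{L^{k,1}}\le\|v\|_{L^{k,1}}$ hold for all $\frac n{2n-2}<k<1$?

## References

[ABCMP] V. Amato, R. Barbato, S. Cito, A. L. Masiello, G. Paoli. A quantitative Talenti-type comparison result with Robin boundary conditions. arXiv:2511.11316.

[ACNT] A. Alvino, F. Chiacchio, C. Nitsch, C. Trombetti. Sharp estimates for solutions to elliptic problems with mixed boundary conditions. *J. Math. Pures Appl.* 152 (2021), 251–261.

[AGM] V. Amato, A. Gentile, A. L. Masiello. Comparison results for solutions to $p$-Laplace equations with Robin boundary conditions. *Ann. Mat. Pura Appl.* 201 (2022), 1189–1212. Statements are quoted from arXiv:2101.08099.

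[ANT] A. Alvino, C. Nitsch, C. Trombetti. A Talenti comparison result for solutions to elliptic problems with Robin boundary conditions. *Comm. Pure Appl. Math.* 76 (2023), 585–603.

[C] X. Cabré. Elliptic PDE's in probability and geometry: symmetry and regularity of solutions. *Discrete Contin. Dyn. Syst.* 20 (2008), 425–457.

[CGG] Y.-G. Chen, Y. Giga, S. Goto. Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations. *J. Differential Geom.* 33 (1991), 749–786.

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.* 27 (1992), 1–67.

[DV] T. Del Vecchio. The thick Neumann's sieve. *Ann. Mat. Pura Appl.* 147 (1987), 363–402.

[MP] A. L. Masiello, G. Paoli. Rigidity results for the $p$-Laplacian Poisson problem with Robin boundary conditions. arXiv:2301.03958.

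[N] R. Nittka. Quasilinear elliptic and parabolic Robin problems on Lipschitz domains. *NoDEA* 20 (2013), 1125–1155.

[Sl] P. Salani. Combination and mean width rearrangements of solutions to elliptic equations in convex sets. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015), 763–783.

[Sn] R. Sannipoli. Some properties of the torsion function with Robin boundary conditions. arXiv:2010.07807.

[Sv] O. Savin. Small perturbation solutions for elliptic equations. *Comm. Partial Differential Equations* 32 (2007), 557–578.

[T1] G. Talenti. Elliptic equations and rearrangements. *Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)* 3 (1976), 697–718.

[T2] G. Talenti. Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces. *Ann. Mat. Pura Appl.* 120 (1979), 159–184.

[To] P. Tolksdorf. Regularity for a more general class of quasilinear elliptic equations. *J. Differential Equations* 51 (1984), 126–150.

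[V] J. L. Vázquez. A strong maximum principle for some quasilinear elliptic equations. *Appl. Math. Optim.* 12 (1984), 191–202.
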